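\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\numberwithin{equation}{section}

\begin{document}
\title[Cup Forms of Projective Threefolds]{Pfaffians, Sums of Powers and the Cup Forms of Projective Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

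\begin{abstract}
Every rational cubic form, together with every positive definite rational quadratic form, occurs on the primitive second cohomology of a simply connected projective threefold. In each dimension $n\geq 3$ and for each second Betti number, the cup forms of projective manifolds include all rational points of a nonempty open set. We construct finite covers of Pfaffian loci and compute their cup forms in terms of power sums of ample classes. These power sums are then prescribed by an argument of Hilbert--Kamke type.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{cup form} of a compact complex manifold $X$ of dimension $n$ is the polynomial $v\mapsto\int_X v^n$ on $H^2(X,\QQ)$. For simply connected threefolds its integral version is the central invariant in the classification of Wall and Jupp \cite{Wall,Jupp}. Okonek and Van de Ven \cite{OV} began a systematic study of the following problem:

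\begin{question}
Which cubic forms are cup forms of simply connected projective threefolds?
\end{question}

Let $h$ be a rational ample class on a threefold $X$, and write $v=th+x$ with $x$ primitive, i.e.\ $xh^2=0$. Then the cup form reads
\[
F(t,x)=d\,t^3-3t\,Q(x)+C(x),
\]
where $d=\int_X h^3$, $Q(x)=-\int_X hx^2$ and $C(x)=\int_X x^3$. If $h^{2,0}(X)=0$, then $Q$ is positive definite by the Hodge index theorem. We show that, in any number of variables, there is no other condition on the pair $(Q,C)$. Moreover, all sufficiently small values of $d$ occur.

For this we start with a manifold $B$ whose cohomology in low degrees is a polynomial ring. To ample classes $a_1,\dots,a_k$ on $B$ we attach a finite cover $X$ of a Pfaffian locus, with $H^2(X)\simeq H^2(B)$. In contrast to a complete intersection, the codimension of this locus does not grow with $k$, and its class depends only on a fixed number of power sums $\sum_i a_i^j$. We can therefore use as many classes as are needed to give these sums prescribed rational values.

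Put $\|C\|_Q:=\max\{|C(x)| : x\in\RR^s,\ Q(x)=1\}$.

\begin{mainthm}
For each $s\geq1$ there is a constant $\varepsilon_s>0$ with the following property. Let $Q$ be a positive definite quadratic form and $C$ any cubic form on $\QQ^s$, and let $d>0$ be a rational number with $d\,\|C\|_Q^2<\varepsilon_s$. Put $F=d\,t^3-3t\,Q(x)+C(x)$. Then there is a simply connected smooth projective threefold $X$ with $b_2(X)=s+1$ such that
\begin{enumerate}
\item the cup form of $X$ equals $F$ in a basis of $H^2(X,\QQ)$ whose first member is ample;
\item the cup form of $X$ equals $e^3F$ in a basis of $H^2(X,\ZZ)$, for some positive integer $e$.
\end{enumerate}
\end{mainthm}

This solves the realization problem on the primitive rational cohomology of threefolds with $h^{2,0}=0$. It is not a complete answer to the Question: we do not determine the exact range of $d$ for given $(Q,C)$, and we do not control $e$.

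Section 1 recalls earlier work, states our result in arbitrary dimension and derives its consequences. The manifolds $B$ and $X$ are constructed in Section 2, and the cup form of $X$ is computed in Section 3. In Section 4 we prove the statement on sums of powers and adjust the integral lattice, which completes the proof.

\section{Cup forms of projective manifolds}

Throughout, $n\geq3$ and $s\geq1$ are fixed integers and $x=(x_1,\dots,x_s)$.

\begin{definition}
A form $F\in\QQ[t,x]$ of degree $n$ is \emph{realizable} if there are a simply connected projective manifold $X$ of dimension $n$ with $h^{2,0}(X)=0$ and a basis $h,z_1,\dots,z_s$ of $H^2(X,\QQ)$, with $h$ ample, such that
\[
F(t,x)=\int_X(th+x_1z_1+\dots+x_sz_s)^n .
\]
\end{definition}

\begin{rem}\label{basic}\

1) Realizability is preserved by the substitutions $(t,x)\mapsto(\lambda t,Ax)$ with $\lambda\in\QQ_{>0}$ and $A\in\GL_s(\QQ)$. In particular, for $e\in\QQ_{>0}$ the form $F$ is realizable if and only if $e^nF$ is.

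2) Let $X$ be any polarized threefold whose primitive cubic form $C$ is nonsingular. Then $h^{2,0}(X)=0$. Indeed, the partial derivatives of $C$ are a regular sequence of quadrics, so they have no linear syzygy and the stabilizer of $C$ is finite. The circle action $u\mapsto u^{p-q}$ on $H^{p,q}$ preserves $C$, and must therefore be trivial.
\end{rem}

The closest earlier work is \cite{OV}. There the Hodge index theorem is used to exclude cubic forms, and forms in few variables are realized by explicit threefolds. Schmitt \cite{Schmitt} continued this study for forms in four variables. A related problem is to characterize the volume polynomials of collections of nef classes, see \cite{Huh} and the recent inequalities in \cite{HMWX,Zeng}. In that problem the classes need not span $H^2$, whereas for us the whole of $H^2$ is prescribed.

Our result in arbitrary dimension is the following.

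\begin{theorem}\label{open}
There is an open set $U$ in the space of real forms of degree $n$ in $t,x_1,\dots,x_s$ such that
\begin{enumerate}
\item every rational form in $U$ is realizable;
\item $U$ contains a rational form $F_0$ with $F_0(t,-x)=F_0(t,x)$.
\end{enumerate}
\end{theorem}

In particular, the realizable forms are dense for the Zariski topology and for every $p$-adic topology. The symmetry of $F_0$ has two further consequences.

\begin{corollary}\label{three}
Assertion (1) of the Main Theorem holds, and $X$ can be chosen with $h^{2,0}(X)=0$.
\end{corollary}

\begin{proof}
For $n=3$ we have $F_0=d_0t^3-3tQ_0(x)$. Since $F_0$ is realizable, $d_0>0$ and $Q_0$ is positive definite. Let $G=\RR_{>0}\times\GL_s(\RR)$ act by substitution. The open set $G\cdot U$ contains $t^3-3t|x|^2$. Hence there is $\varepsilon_s>0$ such that it contains $t^3-3t|x|^2+C'(x)$ whenever $\max_{|x|=1}C'(x)^2<\varepsilon_s$.

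The substitution $(t,x)\mapsto(d^{-1/3}t,d^{1/6}x)$ turns $F$ into $t^3-3tQ(x)+d^{1/2}C(x)$. Thus $d\,\|C\|_Q^2<\varepsilon_s$ implies $F\circ g\in U$ for some $g\in G$. As $U$ is open, we may take $g$ rational, and Remark \ref{basic} applies.
\end{proof}

Together with Remark \ref{basic}, this shows that a pair $(Q,C)$ with $C$ nonsingular comes from a threefold with a rational ample class if and only if $Q$ is positive definite.

\begin{corollary}
Let $n$ be odd. Every rational form $C(x)$ of degree $n$ is the cup form on the primitive second cohomology of a simply connected polarized manifold of dimension $n$.
\end{corollary}

\begin{proof}
For small rational $\eta>0$ the form $F_0(t,x)+C(\eta x)$ is realizable. Its coefficient of $t^{n-1}$ vanishes, so the primitive cohomology is the hyperplane $t=0$. Finally, $F_0(0,x)=0$ because $n$ is odd.
\end{proof}

The varieties that we cut by hyperplanes will not be compact. We use the following version of the Lefschetz theorem \cite[Part II, 5.1]{GM}.

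\begin{theorem}\label{lef}
Let $Y\subset\PP^r$ be a smooth connected locally closed subvariety of dimension at least two, and let $H$ be a general hyperplane. Then $Y\cap H$ is smooth and the pair $(Y,Y\cap H)$ is $(\dim Y-1)$-connected. In particular, the inclusion induces isomorphisms on $\pi_i$ and on $H^i(-,\ZZ)$ for $i<\dim(Y\cap H)$.
\end{theorem}

\section{The manifolds $B$ and $X$}

\noindent{\bf The join of Segre varieties}

We put
\[
N:=n+\binom{n+1}{2},
\]
and note that $N>2n$. Let $\Sigma$ be the variety of complex $(N+1)\times(N+1)$ matrices of rank exactly one. It is smooth of dimension $2N+1$. Consider
\[
Z:=\Sigma^s/\CC^*\subset\PP^{s(N+1)^2-1}.
\]
The boundary $\overline Z\setminus Z$ consists of the tuples in which some matrix vanishes. It is empty or has codimension $2N+1$. A general linear section $B$ of $\overline Z$ of dimension $N$ is therefore a projective manifold contained in $Z$. We write $V:=H^2(B,\QQ)$ and denote the hyperplane class by $h\in V$.

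\begin{proposition}\label{base}
The manifold $B$ is simply connected, and:
\begin{enumerate}
\item $V$ has a basis $h,z_1,\dots,z_s$ of divisor classes;
\item $H^{2n}(B,\QQ)=\Sym^nV$;
\item the map $\int_B\colon\Sym^NV\to\QQ$ is invariant under the involution $\iota$ of $V$ given by $\iota(h)=h$ and $\iota(z_i)=-z_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Writing each matrix as a column times a row exhibits $Z$ as the quotient of $(\CC^{N+1}\setminus\{0\})^{2s}$ by the free action of the torus
\[
T=\{(\lambda_i,\mu_i)_{1\leq i\leq s} : \lambda_1\mu_1=\dots=\lambda_s\mu_s\}\simeq(\CC^*)^{s+1}.
\]
Since $(\CC^{N+1}\setminus\{0\})^{2s}$ is $2N$-connected, $Z$ is simply connected and has the cohomology of the classifying space of $T$ in degrees $\leq2N$.

Let $u_i,v_i$ be the pullbacks of the hyperplane classes under the maps $Z\to\PP^N$ given by the $i$-th column and the $i$-th row. They generate $H^2(Z,\QQ)$, subject only to the relations $u_i+v_i=h$. Put $z_i:=u_i-v_i$. As $2n<N$, Theorem \ref{lef} gives $\pi_1(B)=1$, (1) and (2).

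The linear subspaces of the given dimension which are transversal to $Z$ and miss its boundary form a connected family. Hence the class of $B$ in $H_{2N}(Z,\ZZ)$ does not depend on the choice of the subspace. Transposing all $s$ matrices is a projective transformation which preserves $Z$, so it fixes this class. It exchanges $u_i$ and $v_i$, which proves (3).
\end{proof}

\noindent{\bf The covers of Pfaffian loci}

Let $L_1,\dots,L_k$ be ample line bundles on $B$, where
\begin{equation}\label{parity}
k\geq n+1\qquad\text{and}\qquad k\equiv n+1\pmod 2 .
\end{equation}
Put $E=\bigoplus_iL_i$ and write $\bigwedge^2E=\bigoplus_{\alpha=1}^{\rho}M_\alpha$. Here $\rho=\binom k2$, and the $M_\alpha$ are the ample line bundles $L_i\otimes L_j$ with $i<j$. Let $\pi\colon\sE\to B$ be the total space of $\bigwedge^2E$, with tautological sections $y_\alpha\in H^0(\sE,\pi^*M_\alpha)$.

A point of $\sE$ is a skew-symmetric form on a fibre of $E^\vee$. Let $\sD\subset\sE$ be the locus of forms of corank exactly $n+1$. The forms of corank $c$, where $c\leq k$ and $c\equiv k \pmod 2$, have codimension $\binom c2$. So $\sD$ is smooth, and
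\begin{equation}\label{dims}
\dim\sD=n+\rho,\qquad \dim(\overline\sD\setminus\sD)\leq n+\rho-(2n+3)<\rho .
\end{equation}

\begin{lemma}\label{fibre}
The projection $\sD\to B$ is a fibre bundle with $2$-connected fibre.
\end{lemma}

\begin{proof}
The fibre is $\GL_k(\CC)/H$, where $H$ is the semidirect product of a unipotent group and $\Sp_{k-n-1}(\CC)\times\GL_{n+1}(\CC)$. The group $H$ is connected, and $\pi_1(H)\to\pi_1(\GL_k(\CC))$ is an isomorphism. Since $\pi_2(\GL_k(\CC))=0$, the claim follows from the homotopy sequence.
\end{proof}

Pulling back $\overline\sD$ by a section of $\bigwedge^2E$ gives a Pfaffian locus in $B$; Lefschetz theorems for such loci are due to Debarre \cite{Deb}. We replace the section by a multisection, in the spirit of the finite covers of Kresch and Vistoli \cite{KV}. Theorem \ref{lef} then applies directly.

Choose integers $e_\alpha\geq2$ so large that all the bundles $M_\alpha^{e_\alpha}$ and $M_\alpha^{e_\alpha}\otimes M_\beta^{-1}$ are very ample. Let $\Lambda_\alpha$ be the space of sections of $\pi^*M_\alpha^{e_\alpha}$ of the form
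\[
g_\alpha=\lambda\, y_\alpha^{e_\alpha}+\sum_{\beta}\tau_\beta\, y_\beta+\sigma ,
\]
with $\lambda\in\CC$, $\tau_\beta\in H^0(B,M_\alpha^{e_\alpha}\otimes M_\beta^{-1})$ and $\sigma\in H^0(B,M_\alpha^{e_\alpha})$.

For a nonzero $\sigma_0\in H^0(B,M_\alpha^{e_\alpha})$, the quotients $g_\alpha/\sigma_0$ generate the coordinate ring of the affine variety $\pi^{-1}\{\sigma_0\neq0\}$. Hence each $\Lambda_\alpha$ embeds $\sE$ as a locally closed subvariety of a projective space. We choose general members $g_1,\dots,g_\rho$, one after the other, and put
\[
Y:=\{g_1=\dots=g_\rho=0\}\subset\sE,\qquad X:=Y\cap\sD .
\]

\begin{proposition}\label{pfaff}
The variety $Y$ is smooth, and finite of degree $\prod_\alpha e_\alpha$ over $B$. The variety $X$ is a simply connected projective manifold of dimension $n$. The map $X\to B$ is finite and induces an isomorphism $H^2(B,\ZZ)\simeq H^2(X,\ZZ)$.
\end{proposition}

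\begin{proof}
By Bertini's theorem, $Y$ and $X$ are smooth of dimensions $N$ and $n$, and $Y$ meets $\sD$ transversally. In the fibre coordinates, the part of highest degree of $g_\alpha$ is a nonzero constant times $y_\alpha^{e_\alpha}$. Thus $\pi_*\mathcal O_Y$ is locally free, with local basis the monomials $\prod y_\alpha^{j_\alpha}$, $0\leq j_\alpha<e_\alpha$. This proves the first assertion.

By \eqref{dims}, $Y$ misses $\overline\sD\setminus\sD$. So $X=Y\cap\overline\sD$ is closed in $Y$, and hence is projective and finite over $B$. We now apply Theorem \ref{lef} to each of the $\rho$ successive sections of $\sD$. Since $n\geq3$, this and Lemma \ref{fibre} give
\[
\pi_i(X)\simeq\pi_i(\sD)\simeq\pi_i(B)\qquad\text{for }i\leq2 .
\]
The statement on $H^2$ follows from the Hurewicz theorem.
\end{proof}

From now on we identify $H^2(X,\QQ)$ with $V$. The class $h$ is ample on $X$, and $h^{2,0}(X)=0$ by Proposition \ref{base} (1).

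\section{The cup form of $X$}

In this section we express the cup form of $X$ through the power sums of the classes $a_i:=c_1(L_i)$. We then show that varying the highest power sum moves it in every direction.

Consider the partitions $\delta=(n,n-1,\dots,1)$ and $\delta'=(n-2,\dots,1)$, with Schur functions $s_\delta$ and $s_{\delta'}$. Put $m:=2n-1$, so that
\[
|\delta|=N-n=|\delta'|+m .
\]

\begin{lemma}\label{class}
For all $v\in V$ we have
\[
\int_Xv^n=\Big(\prod_\alpha e_\alpha\Big)\int_Bv^n\,s_\delta(a_1,\dots,a_k).
\]
\end{lemma}

\begin{proof}
We use the formula of J\'ozefiak--Lascoux--Pragacz and Harris--Tu \cite{JLP,HT}. If the locus where a section of $\bigwedge^2E$ has corank at least $c$, with $c\equiv k\pmod 2$, has the expected codimension $\binom c2$, then its class is the Schur function $s_{(c-1,\dots,1)}$ of the Chern roots of $E$. Applied to the tautological section over $\sE$, this shows that $\overline\sD$ has class $\pi^*s_\delta(a_1,\dots,a_k)$. Since $X$ is the transversal intersection of $Y$ and $\overline\sD$, the claim follows from the projection formula and Proposition \ref{pfaff}.
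\end{proof}

We regard Schur functions as rational polynomials in the power sums $p_1,p_2,\dots$. These polynomials do not depend on the number $k$ of variables.

\begin{lemma}\label{MN}
The polynomial $s_{\delta'}$ lies in $\QQ[p_1,\dots,p_{m-1}]$, and
\[
s_\delta=\frac{(-1)^{n-1}}{m}\,p_m\,s_{\delta'}+R\qquad\text{with }R\in\QQ[p_1,\dots,p_{m-1}].
\]
\end{lemma}

\begin{proof}
By the Murnaghan--Nakayama rule \cite[Chapter I]{Mac},
\[
j\,\frac{\partial s_\lambda}{\partial p_j}=\sum_\mu(-1)^{\mathrm{ht}(\lambda/\mu)}s_\mu ,
\]
where $\lambda/\mu$ runs over the border strips of size $j$. The diagram $\delta$ has no border strip of size greater than $m$, and exactly one of size $m$. This strip has height $n-1$, and its removal leaves $\delta'$. All border strips of $\delta'$ have size less than $m$.
\end{proof}

We now put
\[
P:=\bigoplus_{j=1}^m\Sym^jV,\qquad \nu\colon V\to P,\quad \nu(a):=(a,a^2,\dots,a^m),
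\]
and use a subscript $\RR$ for the extension of scalars. To a point $p=(p_1,\dots,p_m)$ of $P_\RR$ we attach the form
\[
\Phi(p)(t,x):=\int_B(th+x_1z_1+\dots+x_sz_s)^n\,s_\delta(p).
\]
By Lemma \ref{class}, the cup form of $X$ is $\big(\prod e_\alpha\big)\,\Phi\big(\sum_i\nu(a_i)\big)$.

\begin{proposition}\label{onto}
There is an $\iota$-invariant open convex cone $K\subset V_\RR$ of ample classes, containing $h$, with the following property. If $p^0=\sum_{i=1}^k\nu(a_i)$ with $a_i\in K$ and $k\geq n$, then
\[
\Sym^mV_\RR\ni p_m\longmapsto\Phi(p^0_1,\dots,p^0_{m-1},p_m)
\]
is an affine linear map onto the space of all real forms of degree $n$.
\end{proposition}

\begin{proof}
For $\omega\in\Sym^{|\delta'|}V_\RR$ consider the bilinear form
\[
(f,f')\longmapsto\int_Bf\,f'\,h^{n-1}\omega\qquad\text{on }\ \Sym^nV_\RR=H^{2n}(B,\RR).
\]
We have $|\delta'|+n-1=N-2n$, so this form is nondegenerate for $\omega=h^{|\delta'|}$ by the hard Lefschetz theorem. It remains nondegenerate for all $\omega$ in an open convex cone $W$ around $h^{|\delta'|}$.

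The ample cone of $B$ is open in $V_\RR$, and $\iota(h)=h$. We may therefore choose an $\iota$-invariant open convex cone $K\ni h$ of ample classes, so narrow that every product of $|\delta'|$ of its elements lies in $W$. The polynomial $s_{\delta'}(a_1,\dots,a_k)$ is a nonempty sum of monomials with positive coefficients. Hence $\omega:=s_{\delta'}(p^0)$ lies in $W$.

We identify forms of degree $n$ with linear functionals on $\Sym^nV_\RR$. By Lemma \ref{MN} our map is affine linear. Up to a nonzero constant, its linear part sends $p_m$ to the functional $f\mapsto\int_Bf\,p_m\,\omega$. Taking $p_m=f'h^{n-1}$, we obtain every functional.
\end{proof}

\section{Sums of powers and integral lattices}

The remaining ingredient is the following proposition, where $K$ is the cone of Proposition \ref{onto}.

\begin{proposition}\label{waring}
There is an open set $\Omega\subset P_\RR$ such that
\begin{enumerate}
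\item every rational point of $\Omega$ is a sum $\sum_{i=1}^k\nu(a_i)$, where $a_i\in K\cap V$ and $k$ satisfies \eqref{parity};
\item $\Omega$ contains an $\iota$-invariant rational point $p^0$.
\end{enumerate}
\end{proposition}

We first show how it implies our theorem.

\begin{proof}[Proof of Theorem \ref{open}]
Let $A\subset P_\RR$ be the affine subspace given by $p_j=p_j^0$ for $j<m$. By Proposition \ref{onto}, the restriction $\Phi|_A$ is a surjective affine linear map, and it is defined over $\QQ$. So $U:=\Phi(A\cap\Omega)$ is open, and every rational $F\in U$ equals $\Phi(p)$ for a rational $p\in\Omega$.

Write $p=\sum\nu(a_i)$ as in Proposition \ref{waring}. Choose a positive integer $\lambda$ and ample line bundles $L_i$ with $c_1(L_i)=\lambda a_i$. By Lemma \ref{class}, the corresponding manifold $X$ has cup form
\[
\lambda^{|\delta|}\Big(\prod_\alpha e_\alpha\Big)F .
\]
We may take $\lambda$ and all $e_\alpha$ to be $n$-th powers. Then $F$ is realizable by Proposition \ref{pfaff} and Remark \ref{basic}.

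Finally, $s_\delta(p^0)$ is $\iota$-invariant. By Proposition \ref{base} (3), the form $F_0:=\Phi(p^0)$ satisfies $F_0(t,-x)=F_0(t,x)$.
\end{proof}

\noindent{\bf Sums of powers of ample classes}

The next lemma is a vector-valued relative of Kamke's theorem on simultaneous sums of powers \cite{Kamke}. We need no bound on the number of summands, so a descent through decreasing scales suffices.

\begin{lemma}\label{descent}
There is a nonempty open set $\Omega_0\subset P_\RR$ all of whose rational points are finite sums of elements $\nu(a)$ with $a\in K\cap V$.
\end{lemma}

\begin{proof}
Fix a lattice $L\subset V$, and a Euclidean norm on $P_\RR$ for which the summands $\Sym^jV_\RR$ are orthogonal. For $\lambda>0$ let $D_\lambda$ act on $\Sym^jV_\RR$ as multiplication by $\lambda^j$, so that $\nu(\lambda a)=D_\lambda\nu(a)$.

Let $S$ be the additive monoid and $\Gamma$ the group generated by $\nu(K\cap L)$. A nonzero linear functional on $P_\RR$ pulls back under $\nu$ to a nonconstant polynomial. Since $K\cap L$ is Zariski dense, $\Gamma$ spans $P_\RR$. It is contained in $\bigoplus_j\Sym^jL$, so it is a lattice in $P$.

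\smallskip
\emph{Step 1: approximation.} For the same reason, the images of the differentials of $\nu$ at the points of $K$ span $P_\RR$. Hence for some $r$ the map
\[
\sigma\colon K^r\to P_\RR,\qquad(a_1,\dots,a_r)\mapsto\sum_i\nu(a_i),
\]
is a submersion at some point. So there are a compact set $K_0\subset K$, a point $q\in P_\RR$ and a number $\eta>0$ such that $\sigma(K_0^r)$ contains the ball of radius $2\eta$ around $q$. Let $\Omega_0$ be the open ball of radius $\eta$ around $q$.

Rounding the $a_i\in K_0$ to nearby points of $\lambda^{-1}L$, we find constants $c$ and $\lambda_0$ with the following property. If $|p-q|<2\eta$ and $\lambda\geq\lambda_0$, then
\begin{equation}\label{round}
|D_\lambda^{-1}g'-p|\leq c/\lambda\qquad\text{for some }g'\in S .
\end{equation}

\emph{Step 2: descent.} Fix $0<\theta<1$ with $|D_\theta q|<\eta$. Then fix $\lambda_1\geq\lambda_0$ with $c\,\theta^{-m}/\lambda_1<\eta$. Let $g\in\Gamma\cap D_\lambda\Omega_0$ with $\lambda\geq\lambda_1$. We may apply \eqref{round} to $p=D_\lambda^{-1}g-D_\theta q$, and obtain $g'\in S$ with
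\[
|D_{\theta\lambda}^{-1}(g-g')-q|\leq\theta^{-m}c/\lambda<\eta .
\]
Thus $g-g'\in\Gamma\cap D_{\theta\lambda}\Omega_0$. Repeating this step, we see that
\[
\Gamma\cap D_\lambda\Omega_0\subset S+\Delta\quad\text{for all }\lambda>0,\qquad\text{where }\ \Delta:=\Gamma\cap\bigcup_{0<\mu<\lambda_1}D_\mu\Omega_0 .
\]
The set $\Delta$ is bounded, hence finite. Each of its elements is a difference of two elements of $S$, so $b+\Delta\subset S$ for some $b\in S$. Consequently
\begin{equation}\label{inS}
b+(\Gamma\cap D_\lambda\Omega_0)\subset S\qquad\text{for all }\lambda>0 .
\end{equation}

\emph{Step 3: conclusion.} Let $p\in\Omega_0$ be rational. For a sufficiently large and divisible integer $\lambda$ we have $D_\lambda p\in\Gamma$ and $p-D_\lambda^{-1}b\in\Omega_0$. Applying \eqref{inS} to $D_\lambda p-b$ gives $D_\lambda p=\sum\nu(a_i)$ with $a_i\in K\cap L$. Hence $p=\sum\nu(a_i/\lambda)$.
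\end{proof}

\begin{proof}[Proof of Proposition \ref{waring}]
The function $j\mapsto\nu(jh)$ is a polynomial of degree $m$ which vanishes at $0$. Its $(m+1)$-st difference is zero, so
\[
w:=\sum_{j\text{ odd}}\binom{m+1}{j}\nu(jh)=\sum_{j\geq2\text{ even}}\binom{m+1}{j}\nu(jh).
\]
Thus $w$ is a sum of $2^m$, and also of $2^m-1$, elements of $\nu(K\cap V)$. Both numbers are at least $n+1$, and $w$ is $\iota$-invariant.

Choose a rational point $q_0\in\Omega_0$, and put
\[
\Omega:=\Omega_0+\iota(q_0)+w,\qquad p^0:=q_0+\iota(q_0)+w .
\]
Then (2) holds. Assertion (1) follows from Lemma \ref{descent} and the $\iota$-invariance of $K$, where we use whichever expression for $w$ gives $k$ the required parity.
\end{proof}

\noindent{\bf Changing the lattice}

It remains to prove assertion (2) of the Main Theorem. We extract roots of line bundles, following Bloch and Gieseker \cite{BG}. To control the topology we present the cover as a section of a join, as in Deligne's approach to the connectedness theorem, see \cite{FL}.

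\begin{proposition}\label{lattice}
Let $F$ be realizable. Then the realization can be chosen so that $eh,ez_1,\dots,ez_s$ is a basis of $H^2(X,\ZZ)$ for some positive integer $e$.
\end{proposition}

\begin{proof}
A realization of $F$ identifies $H^2(X,\ZZ)$ with a lattice $L\subset\QQ^{s+1}$. We then say that $L$ \emph{occurs}.

\smallskip
\noindent{\bf Claim:} If $L$ occurs and $L'\supset L$ is a lattice, then $[L':L]\cdot L'$ occurs.

\smallskip
Granting this, we take $L'=\lambda^{-1}\ZZ^{s+1}$ for a sufficiently divisible integer $\lambda$. Then $e\ZZ^{s+1}$ occurs, where $e=\lambda^{s}\operatorname{covol}(L)$ is an integer because $s\geq1$.

\smallskip
\emph{Proof of the claim.} By induction we may assume that the index is a prime $p$. Then $L'=L+\ZZ\,\ell/p$ for some $\ell\in L\setminus pL$. Since $h^{2,0}(X)=0$, we can add an element of $pL$ to make $\ell$ very ample.

Embed $X$ by $\ell$ and $\PP^n$ by $\mathcal O(p)$ into disjoint linear spaces, and let $J$ be their join. It has dimension $2n+1$ and degree $p^n\int_X\ell^n$. The complement $J^\circ$ of $X\cup\PP^n$ in $J$ is a $\CC^*$-bundle over $X\times\PP^n$. Its Chern class is $\pm(\ell-pH)$, where $H$ is the hyperplane class of $\PP^n$. This class is indivisible, so $J^\circ$ is simply connected, and the Gysin sequence gives
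\[
H^2(J^\circ,\ZZ)=(L\oplus\ZZ H)/\ZZ(\ell-pH)=L' .
\]

Let $X'$ be the intersection of $J$ with $n+1$ general hyperplanes. It lies in $J^\circ$. By Theorem \ref{lef}, it is a simply connected projective manifold of dimension $n$ with $H^2(X',\ZZ)=L'$. The projection $X'\to X$ pulls $\ell$ back to the hyperplane class, so it is finite of degree $p^n$. Hence $h$ is ample on $X'$, we have $h^{2,0}(X')=0$, and the cup form of $X'$ is $v\mapsto p^nF(v)=F(pv)$. This means that $pL'$ occurs.
\end{proof}

Corollary \ref{three} and Proposition \ref{lattice} together prove the Main Theorem.

\end{document}
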